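\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Differentiability of the excursion set density]{A short proof of the differentiability of the excursion set density of planar Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliaev, McAuley and Muirhead proved that the mean numbers $c_{ES}(\ell)$ and $c_{LS}(\ell)$ of excursion and level set components per unit area are continuously differentiable in the level $\ell$, for a class of planar Gaussian fields that contains the Bargmann-Fock field. We give a short proof which makes no use of Morse theory, Kac-Rice formulae or conditioned fields. It consists of differentiating the expected inverse area of the component at the origin, one scale at a time, with the Cameron-Martin formula. The argument needs no decay of correlations, and it shows in addition that the derivatives are H\"older continuous.
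\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Consider a smooth, centred, stationary Gaussian field $f$ on $\R^2$, and write $B(S)$ for the open disc of radius $S$ about the origin. For $\ell\in\R$, let $N_{ES}(S,\ell)$ and $N_{LS}(S,\ell)$ count the connected components of $\{f\geq\ell\}$ and of $\{f=\ell\}$ that lie inside $B(S)$. This paper concerns the dependence on $\ell$ of the densities
\begin{equation}\label{e:densities}
c_{ES}(\ell)=\lim_{S\to\infty}\frac{\E[N_{ES}(S,\ell)]}{\pi S^2}
\quad\text{and}\quad
c_{LS}(\ell)=\lim_{S\to\infty}\frac{\E[N_{LS}(S,\ell)]}{\pi S^2}.
\end{equation}

The existence of such limits goes back to Nazarov and Sodin \cite{NS}. Beliaev, McAuley and Muirhead used Morse theory to write them as integrals of densities of critical points \cite{BMM1}, and then proved that they are continuously differentiable \cite[Theorem~2.10]{BMM2}. Their proof, the only one we know of, starts from the integral formula. It constructs the Palm distribution of the field at a saddle point of height $\ell$, shows that the conditioned field is non-degenerate and that the connectivity type of the saddle is stable under perturbation, and finally transfers a one-arm estimate from $f$ to the conditioned field.

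In Bernoulli percolation the number of clusters per vertex is usually studied more directly, as the expected inverse size of the cluster at the origin. The corresponding expression for $c_{ES}$ is recorded in \cite[Section~1]{BMM2}, but is set aside there because the law of the area of a component is poorly understood. We show that it can be differentiated with almost no knowledge of this law. The reason is a comparison of two exponents. Components of diameter about $R$ contribute $O(R^{-1-\delta})$ to $c_{ES}$ for some $\delta>0$, where the factor $R^{-1}$ comes from their length and $R^{-\delta}$ from one-arm decay. Differentiating this contribution in $\ell$ costs only a factor of about $R$, the Cameron-Martin norm of a function close to $1$ on $B(R)$. The derivatives are therefore summable over dyadic $R$.

The closest precedent for this scheme is the work of Panagiotis and Severo \cite{PS} on the discrete Gaussian free field. They split cluster observables according to the capacity of the cluster and apply the Cameron-Martin formula to each term, adapting Kesten's argument for Bernoulli percolation \cite{K}. On a lattice one can shift the field by an exact constant on any finite set. For an analytic field such as the Bargmann-Fock field this is impossible on any disc. Muirhead and Vanneuville \cite{MV} compare a change of level with a band-limited shift in the case of monotone events, and band-limited shifts are applied to component counts in \cite{BMM3}. The inverse area is not a monotone functional, but it becomes one when the value at the origin is held fixed. This lets us trap a change of level between two nearly equal Cameron-Martin shifts, and so no topological stability estimate is required.

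\section{Main results}\label{s:main}

Let $K(x)=\E[f(0)f(x)]=\int e^{i\omega\cdot x}\,d\mu(\omega)$ be the covariance function of $f$, so that $\mu$ is the spectral measure. We work under three assumptions.

\begin{assumption}\label{a:smooth}
The field $f:\R^2\to\R$ is Gaussian, stationary and centred, has unit variance, and is almost surely $C^2$.
\end{assumption}

\begin{assumption}\label{a:spectral}
On some disc $B(r_0)$, the measure $\mu$ has a density $\rho$ which is bounded below by a positive constant.
\end{assumption}

\begin{assumption}\label{a:arm}
Let $\mathrm{Arm}(R)$ be the event that some component of $\{f\geq0\}$ meets both $\partial B(2)$ and $\partial B(R)$. There are $c>0$ and $\beta\in(0,1]$ such that $\mathbb{P}(\mathrm{Arm}(R))\leq cR^{-\beta}$ for all $R>2$.
\end{assumption}

These follow respectively from Assumptions~2.1, 2.8 and~2.9 of \cite{BMM2}, which are the hypotheses of \cite[Theorem~2.10]{BMM2}. We have dropped the requirements made there that $K\in C^{4+\eta}$ and that $K$ and its derivatives decay like $|x|^{-1-\nu}$. The basic example is the Bargmann-Fock field, $K(x)=e^{-|x|^2/2}$, for which Assumption~\ref{a:arm} is due to Beffara and Gayet \cite{BG}.

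\subsection{Differentiability}

\begin{theorem}\label{t:main}
Under Assumptions~\ref{a:smooth}--\ref{a:arm}, the limits \eqref{e:densities} exist, and $c_{ES}$ and $c_{LS}$ are continuously differentiable on $\R$. Their derivatives are bounded and H\"older continuous with exponent $\beta/18$.
\end{theorem}

In \cite{BMM2} the conclusion is also rephrased in terms of critical points. Call a saddle point $x_0$ \emph{lower connected} if it lies in the closure of just one component of $\{f<f(x_0)\}$, and define \emph{upper connected} saddles symmetrically. Let $p_{m^+}$, $p_{m^-}$, $p_{s^+}$ and $p_{s^-}$ be the intensities, per unit area and unit height, of local maxima, local minima, upper connected saddles and lower connected saddles. Suppose that
\begin{equation}\label{e:nondeg}
\begin{gathered}
K\in C^{4+\eta}\text{ for some }\eta>0,\qquad \nabla^2f(0)\text{ is non-degenerate},\\
(f(x)-f(0),\nabla f(x),\nabla f(0))\text{ is non-degenerate whenever }f(x)-f(0)\text{ is}.
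\end{gathered}
\end{equation}
Then \cite[Proposition~1.8 and Theorem~1.9]{BMM1} state that these intensities exist, that they may be chosen with $p_{m^\pm}$ continuous, and that
\begin{equation}\label{e:integral}
p_{m^-}(x)=p_{m^+}(-x),\qquad p_{s^+}(x)=p_{s^-}(-x),\qquad
c_{ES}(\ell)=\int_\ell^\infty (p_{m^+}-p_{s^-})(x)\,dx .
\end{equation}
We use \eqref{e:integral} only to translate Theorem~\ref{t:main} into this language.

\begin{corollary}\label{c:saddles}
Under Assumptions~\ref{a:smooth}--\ref{a:arm} and \eqref{e:nondeg}, the intensities $p_{s^-}$ and $p_{s^+}$ have continuous versions, for which
\[
c_{ES}'=p_{s^-}-p_{m^+}\quad\text{and}\quad c_{LS}'=p_{s^-}-p_{m^+}-p_{s^+}+p_{m^-}.
\]
\end{corollary}

\begin{remark}
Theorem~\ref{t:main} and Corollary~\ref{c:saddles} together contain the whole of \cite[Theorem~2.10]{BMM2}. In that paper the result is reached through a conditional criterion involving four-arm saddles \cite[Theorem~2.11]{BMM2}. We bypass this criterion and do not reprove it.
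\end{remark}

\subsection{Outline of the rest of the paper}

In Section~\ref{s:component} we approximate $c_{ES}$ by the density $c_R$ of components of diameter at most $R$. In Section~\ref{s:diff} we differentiate $c_R$ and let $R\to\infty$. The only probabilistic results quoted in the proof of Theorem~\ref{t:main} are the Borell--TIS inequality, Bulinskaya's lemma and the Cameron-Martin theorem.

From now on Assumptions~\ref{a:smooth}--\ref{a:arm} are in force, and $\|\cdot\|_p$ is the norm in $L^p(\mathbb{P})$. Constants denoted by $C$, or implicit in $O(\cdot)$, may change from line to line. They depend only on the law of $f$, and in particular not on $\ell$.

\section{The excursion set component at the origin}\label{s:component}

For a continuous function $g:\R^2\to\R$, let $\D(g)$ be the component of $\{g>0\}$ containing the origin, with $\D(g)=\emptyset$ if $g(0)\leq0$. For $R>0$ define
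\[
W_R(g)=
\begin{cases}
1/\Vol(\D(g)) &\text{if }g(0)>0\text{ and }\operatorname{diam}\D(g)\leq R,\\
0&\text{otherwise,}
\end{cases}
\qquad\quad c_R(\ell)=\E[W_R(f-\ell)].
\]
The area and diameter of $\D(g)$ are lower semi-continuous under locally uniform convergence of $g$, so $W_R$ is measurable. Clearly $W_R$ is non-decreasing in $R$. It also has the following monotonicity in $g$.

\begin{lemma}\label{l:monotone}
If $g_1(0)=g_2(0)$ and $g_1\leq g_2$ on $\overline{B(R)}$, then $W_R(g_1)\geq W_R(g_2)$.
\end{lemma}

\begin{proof}
We may assume that $W_R(g_2)>0$. The boundary of $\D(g_2)$ then lies in $\overline{B(R)}$, so $g_1\leq g_2=0$ on it. The connected set $\D(g_1)$ contains the origin and avoids this boundary, hence $\emptyset\neq\D(g_1)\subset\D(g_2)$.
\end{proof}

We next need two moment bounds. In the spirit of \cite{NS}, we obtain them from negative moments of the field and its gradient. For an edge $e$ of the square lattice $\mathbb{Z}^2$, viewed as a closed unit segment, let $Z_e$ be the number of points in $e\cap\{f=\ell\}$.

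\begin{lemma}\label{l:moments}
For all $\ell$, $R$ and $e$, we have $\|W_R(f-\ell)\|_{3/2}\leq C$ and $\|Z_e\|_{3/2}\leq C$.
\end{lemma}

\begin{proof}
Set $u=f(0)-\ell$, $v=\nabla f(0)$ and $M=1+\sup_{|x|\leq1}\|\nabla^2f(x)\|_{\mathrm{op}}$. By the Borell--TIS inequality \cite[Theorem~2.1.1]{AT}, the supremum of a bounded Gaussian process has Gaussian tails, so all moments of $M$ are finite. The variables $u$ and $v$ are independent because $\nabla K(0)=0$, and $v$ is non-degenerate because $\mu$ is not supported on a line. Thus $u$ and $v$ have densities on $\R$ and $\R^2$ which are bounded uniformly in $\ell$, and so
\begin{equation}\label{e:negative}
\big\||u|^{-1/2}\big\|_{7/4}\leq C\quad\text{and}\quad\big\||u|^{-1/2}|v|^{-1}\big\|_{7/4}\leq C.
\end{equation}

Suppose that $u>0$. For $|x|\leq1$, Taylor's theorem gives $f(x)-\ell\geq u+v\cdot x-M|x|^2/2$. The right-hand side is positive on an open disc which contains the origin and whose radius $r$ satisfies
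\[
r^2=2u/M+|v|^2/M^2\geq u^{1/2}|v|/M^2 .
\]
Shrinking this disc towards the origin until its radius is $\min\{r,1/2\}$, we obtain a disc which lies in $B(1)$, and therefore in $\D(f-\ell)$. Whatever the sign of $u$, it follows that
\[
W_R(f-\ell)\leq 2+M^2|u|^{-1/2}|v|^{-1}.
\]
The first bound now follows from \eqref{e:negative} and H\"older's inequality.

For the second bound, we may assume by stationarity that $e$ joins the origin to a unit vector $w$. Let $g(s)=f(sw)-\ell$. If $a<b$ are zeros of $g$ in $[0,1]$, then $g'$ vanishes somewhere in $[a,b]$, so $|g|\leq M(b-a)^2$ on $[a,b]$. Hence $M^{1/2}\int_a^b|g(s)|^{-1/2}\,ds\geq1$. Summing over the gaps in an arbitrary finite set of zeros gives
\[
Z_e\leq1+M^{1/2}\int_0^1|g(s)|^{-1/2}\,ds.
\]
Each $g(s)$ has the law of $u$, so the integral is bounded in $L^{7/4}$ by \eqref{e:negative} and Minkowski's inequality. We conclude by H\"older's inequality again.
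\end{proof}

The following proposition is the only place where Assumption~\ref{a:arm} is used.

\begin{proposition}\label{p:truncation}
The limits \eqref{e:densities} exist and satisfy $c_{LS}(\ell)=c_{ES}(\ell)+c_{ES}(-\ell)$. Moreover, for all $\ell\in\R$ and $R\geq5$,
\begin{equation}\label{e:truncation}
0\leq c_{ES}(\ell)-c_R(\ell)\leq CR^{-1-\beta/3}.
\end{equation}
\end{proposition}

\begin{proof}
Bulinskaya's lemma \cite[Lemma~11.2.10]{AT} says that a random $C^1$ map $\R^2\to\R^3$ with uniformly bounded one-point densities almost surely omits any given value. Applied to $(f,\nabla f)$, it shows that $\ell$ is almost surely a regular value of $f$. The components of $\{f\geq\ell\}$ are then the closures of those of $\{f>\ell\}$, and the bounded components of $\{f=\ell\}$ are simple closed curves, which we call \emph{loops}. By the Jordan curve theorem, taking the outer boundary matches the bounded components of $\{f\geq\ell\}$ and $\{f\leq\ell\}$, taken together, bijectively with the loops. A component and its outer boundary have the same convex hull, so they have the same diameter and lie in the same discs. Since $-f$ has the law of $f$, we get
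\[
\E[N_{LS}(S,\ell)]=\E[N_{ES}(S,\ell)]+\E[N_{ES}(S,-\ell)].
\]
It therefore remains to treat $c_{ES}$.

Summing over the components $D$ of $\{f>\ell\}$ of diameter at most $R$, we have
\[
I_S:=\int_{B(S)}W_R(f(x+\cdot)-\ell)\,dx=\sum_D\frac{\Vol(D\cap B(S))}{\Vol(D)},
\]
and $\E[I_S]=\pi S^2c_R(\ell)$ by stationarity. If $J_S$ is the number of loops in $B(S)$ of diameter greater than $R$, then
\begin{equation}\label{e:count}
I_S\leq N_{ES}(S+R,\ell)\quad\text{and}\quad N_{ES}(S,\ell)\leq I_S+J_S.
\end{equation}

A loop of diameter greater than $R$ has width or height greater than $R/\sqrt2$. It thus meets at least $\lfloor R/\sqrt2\rfloor\geq R/2$ parallel lines of the square lattice. If it meets the edge $e$, then it crosses the annulus with radii $2$ and $R/2$ about the midpoint of $e$. Let $A_e$ be the event that this annulus is crossed by $\{f\geq0\}$ if $\ell\geq0$, or by $\{f\leq0\}$ if $\ell<0$. In either case the loop lies in the relevant set, so $A_e$ occurs. Since distinct loops are disjoint,
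\[
J_S\leq\frac2R\sum_{e:\,e\cap B(S)\neq\emptyset}Z_e\ind_{A_e}.
\]
By stationarity, symmetry and Assumption~\ref{a:arm}, $\mathbb{P}(A_e)\leq CR^{-\beta}$. Lemma~\ref{l:moments} then gives
\[
\E[Z_e\ind_{A_e}]\leq\|Z_e\|_{3/2}\,\mathbb{P}(A_e)^{1/3}\leq CR^{-\beta/3},
\]
and so $\E[J_S]\leq CS^2R^{-1-\beta/3}$ for $S\geq1$. Taking expectations in \eqref{e:count}, we find that the lower and upper limits of $\E[N_{ES}(S,\ell)]/(\pi S^2)$ both lie between $c_R(\ell)$ and $c_R(\ell)+CR^{-1-\beta/3}$. As $R$ is arbitrary they coincide, and \eqref{e:truncation} follows.
\end{proof}

\section{Differentiability of the density functionals}\label{s:diff}

Let $\mathcal{H}$ be the space of real Schwartz functions $h(x)=\int e^{i\omega\cdot x}\hat h(\omega)\,d\omega$ with $\hat h$ supported in $B(r_0)$. The map $f(x)\mapsto e^{i\omega\cdot x}$ extends to an isometry from the closed linear span of the field in $L^2(\mathbb{P})$ onto the Hermitian functions in $L^2(\mu)$. For $h\in\mathcal{H}$, let $\xi(h)$ be the centred Gaussian variable that corresponds to the complex conjugate of $\ind_{B(r_0)}\hat h/\rho$. It is linear in $h$, and by Assumption~\ref{a:spectral} and Plancherel's theorem,
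\begin{equation}\label{e:norm}
\E[f(x)\xi(h)]=h(x),\qquad
\sigma(h)^2:=\E[\xi(h)^2]=\int_{B(r_0)}\frac{|\hat h|^2}{\rho}\,d\omega\leq C\int_{\R^2}h^2\,dx.
\end{equation}
The Cameron-Martin theorem \cite[Theorem~14.1]{J} states that, for measurable $F\geq0$,
\begin{equation}\label{e:CM}
\E[F(f+h)]=\E\big[F(f)\,e^{\xi(h)-\sigma(h)^2/2}\big].
\end{equation}

We first construct an approximation $h_L\in\mathcal{H}$ to the constant $1$, together with a bound $k_L\in\mathcal{H}$ on the error which vanishes at the origin.

\begin{lemma}\label{l:shift}
There is $L_0\geq5$ such that, for every $L\geq L_0$, there exist $h_L,k_L\in\mathcal{H}$ with
\[
k_L(0)=0,\qquad |h_L-1|\leq k_L\ \text{ on }\overline{B(L)},\qquad \sigma(h_L)\leq CL,\qquad\sigma(k_L)\leq C/L.
\]
\end{lemma}

\begin{proof}
Fix an even $\psi\in\mathcal{H}$ with $\int\psi=1$, and put
\[
\psi_L=\psi*\ind_{B(2L)},\qquad h_L=\psi_L/\psi_L(0),\qquad k_L(x)=L^{-4}|x|^2h_L(x).
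\]
Neither convolution nor multiplication by a polynomial enlarges the support of the Fourier transform, so these functions belong to $\mathcal{H}$. Since $1-\psi_L(x)=\int_{|y|\geq2L}\psi(x-y)\,dy$ and $\psi$ is Schwartz, $1-\psi_L$ and its second derivatives are $O(L^{-5})$ on $\overline{B(L)}$. In particular $\psi_L(0)\to1$. We have $h_L(0)=1$, and $\nabla h_L(0)=0$ because $h_L$ is even. For large $L$ and $|x|\leq L$, Taylor's theorem therefore gives
\[
|h_L(x)-1|\leq\tfrac12L^{-4}|x|^2 .
\]
This implies $h_L(x)\geq1/2$, and hence $|h_L(x)-1|\leq k_L(x)$.

Finally, $h_L$ is uniformly bounded, and $h_L(x)=O(|x|^{-4})$ for $|x|\geq4L$ by the decay of $\psi$. Thus $|h_L(x)|\leq C(1+|x|/L)^{-4}$, which yields $\int h_L^2\leq CL^2$ and $\int k_L^2\leq CL^{-8}L^{6}$. The bounds on $\sigma$ follow from \eqref{e:norm}.
\end{proof}

These functions give an approximate formula for the derivative of $c_R$.

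\begin{proposition}\label{p:derivative}
For $L\geq R\geq L_0$, $\ell\in\R$ and $0<|t|\leq1/L$,
\begin{equation}\label{e:quotient}
\left|\frac{c_R(\ell+t)-c_R(\ell)}{t}+\E\big[W_R(f-\ell)\,\xi(h_L)\big]\right|\leq C\big(|t|L^2+L^{-1}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $h^\pm=h_L\pm k_L$, so that $h^-\leq1\leq h^+$ on $\overline{B(R)}$ with equality at the origin. By Lemma~\ref{l:monotone}, $c_R(\ell+t)$ lies between the two numbers $\E[W_R(f-\ell-th^\pm)]$. By \eqref{e:CM} these equal
\[
\E\big[W_R(f-\ell)\,e^{-t\xi(h^\pm)-t^2\sigma(h^\pm)^2/2}\big].
\]
If $G$ is a standard normal variable and $s$ ranges over a bounded interval, then Taylor expansion in $s$ shows that $\|e^{sG-s^2/2}-1-sG\|_3=O(s^2)$. We apply this with $s=|t|\sigma(h^\pm)\leq C|t|L\leq C$. Using H\"older's inequality and Lemma~\ref{l:moments}, we obtain
\[
\E[W_R(f-\ell-th^\pm)]=c_R(\ell)-t\,\E\big[W_R(f-\ell)\,\xi(h^\pm)\big]+O(t^2L^2).
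\]
Since $\|\xi(h^\pm)-\xi(h_L)\|_3=\|\xi(k_L)\|_3\leq C/L$, replacing $\xi(h^\pm)$ by $\xi(h_L)$ introduces a further error $O(|t|/L)$. The two numbers then have the same expansion, which must also hold for $c_R(\ell+t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:truncation} it suffices to consider $c_{ES}$. Let $R\geq L_0$. Taking first $L$ large and then $t$ small in \eqref{e:quotient}, we see that the difference quotients of $c_R$ are Cauchy as $t\to0$, uniformly in $\ell$. Hence $c_R$ is differentiable, and $c_R'$ is continuous as a uniform limit of continuous functions. Letting $t\to0$ in \eqref{e:quotient} gives
\begin{equation}\label{e:derivative}
\big|c_R'(\ell)+\E[W_R(f-\ell)\,\xi(h_L)]\big|\leq C/L\qquad\text{for all }L\geq R.
\end{equation}

We now compare the scales $R$ and $2R$. Let $X=W_{2R}(f-\ell)-W_R(f-\ell)\geq0$. We know that $\E[X]\leq CR^{-1-\beta/3}$ by \eqref{e:truncation}, and that $\|X\|_{3/2}\leq C$ by Lemma~\ref{l:moments}. Write $\xi=\xi(h_{2R})$ and $a=R^{1+\beta/6}$. Applying \eqref{e:derivative} to both $c_R$ and $c_{2R}$ with $L=2R$,
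\[
|c_{2R}'(\ell)-c_R'(\ell)|\leq\E[X|\xi|]+\frac CR
\leq a\,\E[X]+\|X\|_{3/2}\,\|\xi\ind_{|\xi|>a}\|_3+\frac CR\leq CR^{-\beta/6}.
\]
In the last step we used that $\xi$ is a centred Gaussian with standard deviation at most $CR$, so that $\|\xi\ind_{|\xi|>a}\|_3$ decays faster than any power of $R$. This bound is summable along the scales $R,2R,4R,\dots$, so the continuous functions $c_{2^nR}'$ converge uniformly as $n\to\infty$. Since $c_{2^nR}\to c_{ES}$ by \eqref{e:truncation}, we conclude that $c_{ES}$ is continuously differentiable, with
\begin{equation}\label{e:rate}
|c_{ES}'(\ell)-c_R'(\ell)|\leq CR^{-\beta/6}.
\end{equation}

It remains to prove the last sentence of the theorem. Taking $L=R=L_0$ in \eqref{e:derivative} and \eqref{e:rate} shows that $c_{ES}'$ is bounded. For $0<|t|\leq L_0^{-3}$, take $L=R=|t|^{-1/3}$ in \eqref{e:quotient}--\eqref{e:rate}. This shows that $(c_R(\ell+t)-c_R(\ell))/t$ is within $C|t|^{\beta/18}$ of $c_{ES}'(\ell)$. The quotient is unchanged when $(\ell,t)$ is replaced by $(\ell+t,-t)$, so it is also within $C|t|^{\beta/18}$ of $c_{ES}'(\ell+t)$. Hence $c_{ES}'$ is H\"older continuous with exponent $\beta/18$.
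\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:saddles}]
By \eqref{e:integral} and Theorem~\ref{t:main}, $c_{ES}'+p_{m^+}$ is a continuous version of $p_{s^-}$, and its reflection is a continuous version of $p_{s^+}$. The formula for $c_{LS}'$ follows from $c_{LS}'(\ell)=c_{ES}'(\ell)-c_{ES}'(-\ell)$ and the symmetries in \eqref{e:integral}.
\end{proof}

\end{document}
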